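\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{slashed}
\usepackage{hyperref}

\font\cmssl=cmss10 at 12 pt
\newcommand{\di}{\slashed{d}}
\newcommand{\g}{\gamma}
\newcommand{\J}{\mathcal{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{Integrability of generalized structures and Dirac generating operators on Courant algebroids: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We give short proofs of the three main results of a paper of Cort\'es and David. A single formula shows that a generalized almost complex, hypercomplex, Hermitian or hyper-Hermitian structure on a Courant algebroid is integrable exactly when some torsion-free generalized connection preserves it. The Alekseev--Xu theorem on the canonical Dirac generating operator is deduced from a Cartan formula. The spinorial criterion for generalized K\"ahler and hyper-K\"ahler structures is proved directly, without Dirac generating operators and without assumptions on the anchor or the signature.
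\end{abstract}

\section{Introduction}

Complex, hypercomplex, K\"ahler and hyper-K\"ahler structures all have counterparts on Courant algebroids, whose integrability is defined through the Dorfman bracket. Cort\'es and David \cite{CD} described this integrability by generalized connections and by spinors. Their paper has three main results, one in each of its parts. We prove all three, using only the axioms of a Courant algebroid and standard linear algebra of Clifford modules.

The first part treats the leading result of \cite{CD}: each of the four structures is integrable if and only if it is preserved by a torsion-free generalized connection (Theorem \ref{thm-conn}). In \cite[Sections 3--6]{CD} the four cases are proved in succession. One starts from a torsion-free connection, modifies it by a Kobayashi--Nomizu type formula, recomputes the torsion, and in the metric cases proves that the metric is still preserved. The recent extension \cite{CDM} to odd exact Courant algebroids follows the same route. We start instead from any connection preserving the structure and subtract an average of its torsion. Then the structure is visibly preserved, and the new torsion is computed in a few lines, for all four cases at once. Two special cases of our formula are known: for a generalized metric alone it is the construction of Levi-Civita connections in \cite{GF}, and for a hypercomplex structure without metric it is the last step of \cite[Section 4]{CD}. The identity of Lemma \ref{lem-nij} also appears in \cite{CD}.

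The second part concerns the canonical Dirac generating operator $\di$ of Alekseev and Xu \cite{AX} (Theorem \ref{thm-dirac}). The difficulty is to show that $\di^{\,2}$ is a function. In \cite[Sections 7, 8]{CD} this is a computation in a special frame, which requires a regular anchor. The shortest proof known to us is \v Severa's (\cite[Letter 6]{S}, \cite[Section 6]{SV}; see also \cite{GMX}). It holds for any anchor, and rests on the description of Courant algebroids as graded symplectic manifolds and on a symbol calculus with transposition. We need neither tool. We lift the operators $[u,\cdot]$ to operators $\bL_u$ on spinors, which form a representation by construction, and check the Cartan formula $[\di,\g_u]=\bL_u$. All assertions follow formally from it. The formula itself is not claimed as new: it serves as the definition of a spinorial Lie derivative in \cite{CMWY}, where the closure of these derivatives is studied, and related Lie derivatives are discussed in \cite{DV}. The simplification comes from constructing $\bL_u$ before $\di$.

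The third part proves the spinorial criterion of \cite[Section 10]{CD} (Theorem \ref{thm-spin} and Corollary \ref{cor-hk}), whose case of exact Courant algebroids is attributed there to Garcia-Fernandez. The proof in \cite{CD} uses both preceding results, a graded tensor product of spinor bundles and the integrability criterion of \cite{AX}. We show directly that each spinor equation expresses the vanishing of one component of the bracket. The device of multiplying by two annihilators of a pure spinor is taken from \cite{AX,Gu}. For Killing spinors on quadratic Lie algebras, a similar translation into bracket conditions is \cite[Proposition 2.19]{AAG}.

We do not revisit the further material of \cite{CD}, such as Born geometry or the expression of $\di$ in a dissection.

\part{Generalized connections and integrability}

\section{Preliminary material}

\subsection{Courant algebroids and generalized connections}

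Throughout, $E\to M$ is a {\cmssl Courant algebroid} of positive rank. It has a non-degenerate scalar product $\la\cdot,\cdot\ra$, by which we identify $E$ with $E^*$, an anchor $\pi:E\to TM$ and an $\mathbb R$-bilinear bracket on $\Gamma(E)$, such that
\begin{itemize}
\item[C1)] $[u,[v,w]]=[[u,v],w]+[v,[u,w]]$;
\item[C2)] $\pi[u,v]=[\pi(u),\pi(v)]$;
\item[C3)] $[u,fv]=\pi(u)(f)v+f[u,v]$;
\item[C4)] $\pi(u)\la v,w\ra=\la[u,v],w\ra+\la v,[u,w]\ra$;
\item[C5)] $\pi(w)\la u,v\ra=\la[u,v]+[v,u],w\ra$.
\end{itemize}
An {\cmssl $E$-connection} on a vector bundle is a family of operators $D_u$ on its sections, $C^\infty(M)$-linear in $u\in\Gamma(E)$, with $D_u(fs)=\pi(u)(f)s+fD_us$. A {\cmssl generalized connection} is an $E$-connection on $E$ which preserves the scalar product. Its {\cmssl torsion} is
\begin{equation}\label{torsion}
T^D(u,v,w)=\la D_uv,w\ra-\la D_vu,w\ra+\la D_wu,v\ra-\la[u,v],w\ra .
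\end{equation}
This expression is skew in $(u,v)$ by C5), skew in $(v,w)$ by C4), and tensorial in $w$, so it is a $3$-form. If $A(u,v,w)=\la A_uv,w\ra$ is a tensor which is skew in $(v,w)$, then $D-A$ is again a generalized connection, and
\begin{equation}\label{change}
T^{D-A}=T^D-\partial A,\qquad \partial A(u,v,w):=A(u,v,w)+A(v,w,u)+A(w,u,v).
\end{equation}

\subsection{Generalized structures}

A {\cmssl generalized almost complex structure} is an orthogonal endomorphism $\J$ of $E$ with $\J^2=-\mathrm{Id}$. It is {\cmssl integrable} if
\[
N_\J(u,v,w):=\la[\J u,\J v]-[u,v]-\J[\J u,v]-\J[u,\J v],\,w\ra
\]
vanishes or, equivalently, if its $i$-eigenbundle is closed under the bracket. We regard a {\cmssl generalized metric} as an orthogonal involution $G$ of $E$ (denoted $G^{\mathrm{end}}$ in \cite{CD}). Its eigenbundles are $E_\pm$, and $u_\pm$ are the components of $u\in E$.

\begin{defn}
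A {\cmssl structure} $Q=(G,\J_1,\dots,\J_m)$, $m\in\{0,1,3\}$, consists of a generalized metric $G$ and generalized almost complex structures $\J_a$ commuting with $G$, with $\J_1\J_2=-\J_2\J_1=\J_3$ if $m=3$. It is {\cmssl integrable} if all $\J_a$ and $G\J_a$ are integrable. A generalized connection $D$ is {\cmssl adapted} to $Q$ if every $D_u$ commutes with $G$ and with the $\J_a$.
\end{defn}

For $m=1$ and $m=3$ these are the generalized almost Hermitian and almost hyper-Hermitian structures, called generalized K\"ahler and hyper-K\"ahler when integrable. The choice $G=\mathrm{Id}$ gives the generalized almost complex and almost hypercomplex structures. A torsion-free generalized connection commuting with $G$ is a {\cmssl Levi-Civita connection} of $G$.

\section{Generalized structures: integrability and torsion}

\begin{thm}\label{thm-conn}
A structure $Q$ on a Courant algebroid is integrable if and only if it has an adapted torsion-free generalized connection.
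\end{thm}

The next lemma gives the ``if'' part, when applied to $\J_a$ and $G\J_a$.

\begin{lem}\label{lem-nij}
If a generalized connection $D$ with torsion $T$ commutes with a generalized almost complex structure $\J$, then
\begin{equation}\label{nij}
N_\J(u,v,w)=T(u,v,w)-T(u,\J v,\J w)-T(\J u,v,\J w)-T(\J u,\J v,w).
\end{equation}
\end{lem}

\begin{proof}
The operation applied to $T$ on the right makes sense for any $\mathbb R$-trilinear expression and commutes with permutations of the arguments. It annihilates $\la D_uv,w\ra$, because $\la D_u\J v,\J w\ra=\la D_uv,w\ra$ and $\la D_{\J u}v,\J w\ra=-\la D_{\J u}\J v,w\ra$. So only the last term of (\ref{torsion}) contributes, and it gives $N_\J$.
\end{proof}

For the converse, put $\J_0:=\mathrm{Id}$. The automorphisms $\pm\J_a$, $\pm G\J_a$ ($0\le a\le m$) form a finite group. Choose a connection $\nabla$ on $E$ preserving the scalar product, and let $D_u$ be the average of $g\circ\nabla_{\pi(u)}\circ g^{-1}$ over this group. Then $D$ is adapted to $Q$. The following proposition removes its torsion when $Q$ is integrable, and so completes the proof of Theorem \ref{thm-conn}.

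\begin{prop}\label{prop-formula}
Let $D$ be adapted to $Q$, with torsion $T$. Define
\begin{align*}
B(u,v,w)&:=\sum_{a=0}^m T(u,\J_av,\J_aw),\\
A(u,v,w)&:=\sum_\pm\left(\frac{B(u_\pm,v_\pm,w_\pm)}{m+3}+\frac{B(u_\mp,v_\pm,w_\pm)}{m+1}\right),
\end{align*}
and $N:=\frac12\sum_{a=1}^m(N_{\J_a}+N_{G\J_a})$. Then $D-A$ is adapted to $Q$ and, for $v,w\in E_\pm$,
\begin{equation}\label{newtorsion}
T^{D-A}(u,v,w)=\frac{N(u_\pm,v,w)}{m+3}+\frac{N(u_\mp,v,w)}{m+1}.
\end{equation}
In particular, $D-A$ is torsion-free if $Q$ is integrable.
\end{prop}

\begin{proof}
By construction $A_u$ is skew-symmetric and preserves $E_\pm$. Replacing $(v,w)$ by $(\J_bv,\J_bw)$ permutes the terms of $B$, so $A_u$ commutes with $\J_b$. Thus $D-A$ is adapted.

Let $u,v,w\in E_\pm$. On this triple the right side of (\ref{nij}) is the same for $\J_a$ and for $G\J_a$. Summing (\ref{nij}) over $a=1,\dots,m$ gives
\[
N=(m+3)T-\partial B=(m+3)(T-\partial A).
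\]
Now let $u\in E_\mp$ and $v,w\in E_\pm$. Replacing $\J_a$ by $G\J_a$ reverses the signs of the last two terms of (\ref{nij}), so these cancel in $N$. Moreover $A(v,w,u)=A(w,u,v)=0$. Hence, on this triple,
\[
N=(m+1)T-B=(m+1)(T-\partial A).
\]
By (\ref{change}), this proves (\ref{newtorsion}). Among any three vectors of $E_+\cup E_-$ two lie in the same summand, so (\ref{newtorsion}) determines the $3$-form $T^{D-A}$.
\end{proof}

\begin{rem}{\rm
For $G=\mathrm{Id}$ the torsion (\ref{newtorsion}) is $\frac14N_{\J_1}$ if $m=1$ and $\frac16\sum_aN_{\J_a}$ if $m=3$. These are the intrinsic torsions found in \cite{CD}. For $m=0$ the proposition shows that Levi-Civita connections exist.}
\end{rem}

\part{Dirac generating operators}

\section{The canonical Dirac generating operator}\label{sect-dirac}

\subsection{Spinor bundles and lifts of derivations}

In this section $E$ is oriented and has neutral signature; the anchor is arbitrary. Let $S$ be a {\cmssl spinor bundle}, that is, a real bundle of irreducible modules over $\mathrm{Cl}(E)$, where $v^2=\la v,v\ra$. The action $\g:\mathrm{Cl}(E)\to\mathrm{End}\,S$ is an isomorphism, and it respects parity when $S$ is graded by the volume element (see \cite[Chapter I]{LM}). Brackets of operators are supercommutators. Under the usual identification $\mathrm{Cl}(E)\cong\Lambda E$,
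\begin{equation}\label{cliff}
\g_u\g_v=\la u,v\ra+\g_{u\wedge v},\qquad [\g_v,\g_\alpha]=2\g_{\iota_v\alpha}\qquad(u,v\in E,\ \alpha\in\Lambda E).
\end{equation}
We identify $\beta\in\Lambda^2E$ with the skew-symmetric endomorphism $v\mapsto\iota_v\beta$. Then $[-\frac12\g_\beta,\g_v]=\g_{\beta(v)}$. Also $\g_\beta$ is trace-free, being a sum of ordinary commutators.

\begin{defn}
A {\cmssl Dirac generating operator} is an odd first order differential operator $\di$ on a spinor bundle such that, for all $f\in C^\infty(M)$ and $u,v\in\Gamma(E)$,
\[
\text{i) } [[\di,f],\g_u]=\pi(u)(f),\qquad \text{ii) } [[\di,\g_u],\g_v]=\g_{[u,v]},\qquad \text{iii) } \di^{\,2}\in C^\infty(M).
\]
\end{defn}

With $r=\mathrm{rank}\,S$, consider the spinor bundles
\[
\mathcal S:=S\otimes|\det S^*|^{1/r},\qquad \mathbb S:=\mathcal S\otimes|\det T^*M|^{1/2}.
\]
A {\cmssl derivation} of a vector bundle over a vector field $\xi$ is an $\mathbb R$-linear operator $X$ on sections with $X(fs)=\xi(f)s+fXs$. We lift to $\mathbb S$ every derivation $X$ of $E$ which preserves the scalar product.

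Locally, choose an orthonormal frame of $E$, and a frame of $S$ in which its vectors act by constant matrices. This is possible because $S$ is locally the tensor product of a fixed irreducible module with a line bundle. In these frames $X=\xi+\beta$ with $\beta\in\Gamma(\Lambda^2E)$, and
\begin{equation}\label{locallift}
Y:=\xi-\tfrac12\g_\beta
\end{equation}
is an even derivation of $S$ over $\xi$ with $[Y,\g_v]=\g_{Xv}$. Any other such derivation is $Y+f$ for a function $f$. The term $f$ contributes $-f$ on $|\det S^*|^{1/r}$, so the derivation induced on $\mathcal S$ depends only on $X$ and is globally defined. Combining it with the Lie derivative $\mathcal L_\xi$ of half-densities, we obtain an even derivation $\widehat X$ of $\mathbb S$ over $\xi$. It satisfies
\begin{equation}\label{lift}
[\widehat X,\g_v]=\g_{Xv},\qquad \widehat{X-\beta}=\widehat X+\tfrac12\g_\beta,\qquad \widehat{[X,X']}=[\widehat X,\widehat{X'}].
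\end{equation}
The second relation holds for every $\beta\in\Gamma(\Lambda^2E)$, because $\g_\beta$ is trace-free. For the third, note that $[Y,Y']$ is a valid choice of $Y$ for $[X,X']$, and that both the passage to induced derivations and $\xi\mapsto\mathcal L_\xi$ respect commutators.

By C3) and C4) we may lift $[u,\cdot]$. Denote the lift by $\bL_u$. From C1), C2) and (\ref{lift}),
\begin{equation}\label{rep}
[\bL_u,\g_v]=\g_{[u,v]},\qquad [\bL_u,\bL_v]=\bL_{[u,v]}.
\end{equation}

\subsection{The Cartan formula}

Let $D$ be a generalized connection with torsion $T$, and put $\mathrm{div}_Du:=\mathrm{tr}\,Du$. Then
\[
D^{\mathbb S}_u:=\widehat{D_u}-\tfrac12\,\mathrm{div}_Du
\]
is $C^\infty(M)$-linear in $u$, since $\mathcal L_{f\xi}=f\mathcal L_\xi+\frac12\xi(f)$ on half-densities and $\mathrm{div}_D(fu)=f\,\mathrm{div}_Du+\pi(u)(f)$. It is the $E$-connection on $\mathbb S$ used in \cite[Section 8]{CD}. With dual local frames $(e_i)$, $(\tilde e_i)$ of $E$, define
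\begin{equation}\label{def-d}
\di:=\frac12\sum_i\g_{\tilde e_i}D^{\mathbb S}_{e_i}+\frac14\g_T .
\end{equation}

\begin{thm}[Alekseev--Xu]\label{thm-dirac}
The operator (\ref{def-d}) is a Dirac generating operator on $\mathbb S$ and does not depend on $D$. Consequently, every spinor bundle $S$ carries a Dirac generating operator.
\end{thm}

The proof rests on two lemmas.

\begin{lem}\label{lem-rigid}
A homogeneous differential operator $P$ on $\mathbb S$ with $[P,\g_v]=0$ for all $v\in\Gamma(E)$ is multiplication by a function. In particular, $P=0$ if $P$ is odd.
\end{lem}

\begin{proof}
Locally, any function is a product $f=\g_{fe}\g_e$ with $\la e,e\ra=1$, so $P$ commutes with functions. Hence $P=\g_\alpha$ for some $\alpha\in\Gamma(\Lambda E)$. By (\ref{cliff}), $\iota_v\alpha=0$ for all $v$, so $\alpha$ has degree zero.
\end{proof}

\begin{lem}\label{lem-cartan}
For all $u\in\Gamma(E)$ we have $[\di,\g_u]=\bL_u$.
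\end{lem}

\begin{proof}
Set $\beta:=\sum_i\tilde e_i\wedge D_{e_i}u+\iota_uT$. By (\ref{torsion}),
\[
\la\beta(v),w\ra=\la D_vu,w\ra-\la D_wu,v\ra+T(u,v,w)=\la D_uv-[u,v],w\ra ,
\]
that is, $[u,\cdot]=D_u-\beta$. Using (\ref{cliff}) and (\ref{lift}) we get
\begin{align*}
[\di,\g_u]&=D^{\mathbb S}_u+\frac12\sum_i\g_{\tilde e_i}\g_{D_{e_i}u}+\frac12\g_{\iota_uT}\\
&=D^{\mathbb S}_u+\frac12\,\mathrm{div}_Du+\frac12\g_\beta=\widehat{D_u}+\frac12\g_\beta=\bL_u.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-dirac}]
Since $\bL_u$ does not involve $D$, the difference of two operators (\ref{def-d}) is odd and anticommutes with all $\g_u$. It vanishes by Lemma \ref{lem-rigid}.

Property i) follows from $[[\di,f],\g_u]=[\bL_u,f]=\pi(u)(f)$, and ii) is the first relation in (\ref{rep}). For iii), the Jacobi identity for supercommutators and (\ref{rep}) give
\[
[[\bL_u,\di],\g_v]=[\bL_u,[\di,\g_v]]-[\di,[\bL_u,\g_v]]=[\bL_u,\bL_v]-\bL_{[u,v]}=0 .
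\]
The operator $[\bL_u,\di]$ is odd, so it vanishes by Lemma \ref{lem-rigid}. Therefore $[\di^{\,2},\g_u]=[\di,\bL_u]=0$ for all $u$, and $\di^{\,2}$ is a function by the same lemma.

Finally, density bundles are trivializable, so $S\cong\mathbb S$ as $\mathrm{Cl}(E)$-bundles.
\end{proof}

\part{The spinorial criterion}

\section{Generalized K\"ahler structures and pure spinors}

Let $(G,\J)$ be a generalized almost Hermitian structure on an arbitrary Courant algebroid $E$. Denote by $L_\pm\subset(E_\pm)_{\mathbb C}$ the $i$-eigenbundles of $\J|_{E_\pm}$; they are maximal isotropic. Let $\mathcal S_\pm$ be bundles of irreducible complex $\mathrm{Cl}(E_\pm)$-modules. This covers the complexifications of the real bundles of \cite[Section 10]{CD}, which are irreducible with Schur algebra $\mathbb R$. {\cmssl Pure spinors} associated to $(G,\J)$ are nowhere vanishing local sections $\eta_\pm$ of $\mathcal S_\pm$ annihilated by $L_\pm$.

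Given a Levi-Civita connection $D$, choose any $E$-connections on $\mathcal S_\pm$, also written $D$, with $[D_e,\g_v]=\g_{D_ev}$ for $v\in\Gamma(E_\pm)$. They exist by the local formula (\ref{locallift}) and a partition of unity. With dual frames $(e_i)$, $(\tilde e_i)$ of $E_\pm$, put $\slashed D^\pm:=\frac12\sum_i\g_{\tilde e_i}D_{e_i}$.

\begin{thm}\label{thm-spin}
The structure $(G,\J)$ is generalized K\"ahler if and only if, for both signs,
\begin{equation}\label{cond}
\slashed D^\pm\eta_\pm\in\g_{(E_\pm)_{\mathbb C}}\eta_\pm,\qquad D_e\eta_\pm\in\mathbb C\eta_\pm\quad\text{for all }e\in E_\mp
\end{equation}
holds pointwise for one Levi-Civita connection $D$. In that case (\ref{cond}) holds for every Levi-Civita connection.
\end{thm}

We express both sides of the equivalence through $C(u,v,w):=\la[u,v],w\ra$, extended complex linearly. The first lemma is essentially Gualtieri's description of generalized K\"ahler structures \cite{Gu2}.

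\begin{lem}\label{lem-gk}
The structure $(G,\J)$ is generalized K\"ahler if and only if, for both signs,
\begin{equation}\label{brackets}
C(L_\pm,L_\pm,L_\pm)=0,\qquad C(E_\mp,L_\pm,L_\pm)=0 .
\end{equation}
\end{lem}

\begin{proof}
By C4) and C5), $C$ is totally skew on sections of an isotropic subbundle. A maximal isotropic subbundle is closed under the bracket exactly when $C$ vanishes on it. Hence $\J$ and $G\J$ are integrable if and only if $C$ vanishes on their eigenbundles $L_+\oplus L_-$, $L_+\oplus\bar L_-$ and on the conjugates of these. Among three arguments taken from the summands of one such bundle, two lie in the same summand. Up to permutation and conjugation, the conditions are therefore $C(K,L_\pm,L_\pm)=0$ for $K=L_\pm,L_\mp,\bar L_\mp$. This is (\ref{brackets}).
\end{proof}

Levi-Civita connections exist by Proposition \ref{prop-formula}, and (\ref{brackets}) involves no connection. So the next lemma finishes the proof of Theorem \ref{thm-spin}.

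\begin{lem}
For any Levi-Civita connection and either sign, the two conditions (\ref{cond}) are equivalent, respectively, to the two conditions (\ref{brackets}).
\end{lem}

\begin{proof}
By symmetry we take the upper sign, and write $L=L_+$, $\eta=\eta_+$. The map $\Lambda\bar L\to\mathcal S_+$, $\alpha\mapsto\g_\alpha\eta$, identifies $\mathcal S_+$ with the standard irreducible module, on which $v\in L$ acts by $2\iota_v$. Thus:
\begin{itemize}
\item[a)] for $x\in(E_+)_{\mathbb C}$, $\g_x\eta=0$ if and only if $x\in L$, that is, $\la x,L\ra=0$;
\item[b)] a spinor is annihilated by $\g_L$ if and only if it lies in $\mathbb C\eta$;
\item[c)] an odd spinor is annihilated by $\g_L\g_L$ if and only if it lies in $\g_{\bar L}\eta=\g_{(E_+)_{\mathbb C}}\eta$.
\end{itemize}
Here parity refers to $\Lambda\bar L$. The even and odd parts are the eigenbundles of the volume element of $E_+$, which is parallel. So $D_e\eta$ is even and $\slashed D^+\eta$ is odd.

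Let $v,w\in\Gamma(L)$ and $e\in\Gamma(E_{\mathbb C})$. Differentiating $\g_v\eta=0$ gives
\begin{equation}\label{diff}
\g_vD_e\eta=-\g_{D_ev}\eta,\qquad \g_w\g_vD_e\eta=-2\la D_ev,w\ra\eta .
\end{equation}
By a) and b), $D_e\eta\in\mathbb C\eta$ if and only if $\la D_ev,w\ra=0$ for all $v,w$. If $e\in\Gamma(E_-)$, then $\la D_ev,w\ra=C(e,v,w)$ by (\ref{torsion}), since $T^D=0$ and $D$ preserves $E_-$. This proves the equivalence of the second conditions.

For the first conditions, use $\g_w\g_v\g_x=2\la v,x\ra\g_w-2\la w,x\ra\g_v+\g_x\g_w\g_v$, then (\ref{diff}), and finally (\ref{torsion}) with $T^D=0$:
\begin{align*}
\g_w\g_v\slashed D^+\eta&=\g_wD_v\eta-\g_vD_w\eta+\frac12\sum_i\g_{\tilde e_i}\g_w\g_vD_{e_i}\eta\\
&=-\Big(\g_{D_vw}-\g_{D_wv}+\sum_i\la D_{e_i}v,w\ra\g_{\tilde e_i}\Big)\eta=-\g_{[v,w]_+}\eta .
\end{align*}
By a) and c), $\slashed D^+\eta\in\g_{(E_+)_{\mathbb C}}\eta$ if and only if $\la[v,w],L\ra=0$ for all $v,w\in\Gamma(L)$.
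\end{proof}

Applying Theorem \ref{thm-spin} to each pair $(G,\J_a)$ gives the hyper-K\"ahler case.

\begin{cor}\label{cor-hk}
A generalized almost hyper-Hermitian structure $(G,\J_1,\J_2,\J_3)$ is generalized hyper-K\"ahler if and only if the pure spinors of each $(G,\J_a)$ satisfy (\ref{cond}) for one, and then for every, Levi-Civita connection of $G$.
\end{cor}

\begin{thebibliography}{99}

\bibitem{AX} A.~Alekseev, P.~Xu, {\it Derived brackets and Courant algebroids}, unpublished manuscript.

\bibitem{AAG} L.~\'Alvarez-C\'onsul, A.~De Arriba de La Hera, M.~Garcia-Fernandez, {\it $(0,2)$ mirror symmetry on homogeneous Hopf surfaces}, arXiv:2012.01851.

\bibitem{CMWY} U.~Carow-Watamura, K.~Miura, S.~Watamura, T.~Yano, {\it Metric algebroid and Dirac generating operator in Double Field Theory}, arXiv:2005.04658.

\bibitem{CD} V.~Cort\'es, L.~David, {\it Generalized connections, spinors, and integrability of generalized structures on Courant algebroids}, Mosc. Math. J. 21 (2021), 695--736. Section numbers refer to arXiv:1905.01977.

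\bibitem{CDM} V.~Cort\'es, L.~David, M.~Mirea, {\it Integrability of generalized structures on odd exact Courant algebroids using generalized connections}, arXiv:2605.18306.

\bibitem{DV} F.~\v Dalak, F.~Valach, {\it On the generalised Lie derivative of (s)pinor fields}, arXiv:2607.07360.

\bibitem{GF} M.~Garcia-Fernandez, {\it Ricci flow, Killing spinors, and T-duality in generalized geometry}, arXiv:1611.08926.

\bibitem{GMX} M.~Gr\"utzmann, J.-P.~Michel, P.~Xu, {\it Weyl quantization of degree $2$ symplectic graded manifolds}, arXiv:1410.3346.

\bibitem{Gu} M.~Gualtieri, {\it Generalized complex geometry}, Ann. of Math. 174 (2011), 75--123.

\bibitem{Gu2} M.~Gualtieri, {\it Generalized K\"ahler geometry}, Comm. Math. Phys. 331 (2014), 297--331.

\bibitem{LM} H.~B.~Lawson, M.-L.~Michelsohn, {\it Spin Geometry}, Princeton University Press, 1989.

\bibitem{S} P.~\v Severa, {\it Letters to Alan Weinstein about Courant algebroids}, arXiv:1707.00265.

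\bibitem{SV} P.~\v Severa, F.~Valach, {\it Courant algebroids, Poisson-Lie T-duality, and type II supergravities}, arXiv:1810.07763.

\end{thebibliography}

\end{document}
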